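# A short proof of the classification of homomorphisms into hook Specht modules of affine type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsberg Conde and Hudak classified the homomorphisms $S^\mu\to S^\lambda$ between level one Specht modules of type $C_e^{(1)}$ when $\lambda$ is a hook whose leg is shorter than $2e$. Their proof first computes the action of every generator on $S^\lambda$. We give a short proof based on the triangularity of this action and on row removal. When the charge is not divisible by $e$, the proof classifies the homomorphisms into all hooks.

## 1. Statements

### Definitions

Fix a field $\Bbbk$, an integer $e\ge2$ and a charge $\kappa\in\mathbb Z$. Put $N=2e$. All congruences are modulo $N$. The *residue* $\bar c\in\{0,\dots,e\}$ of an integer $c$ is defined by $\bar c\equiv\pm c$. Integers with the same residue have the same parity. Since $N>2$,

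$$\bar c=\bar d\ \text{ and }\ \overline{c+1}=\overline{d+1}\quad\Longrightarrow\quad c\equiv d.\tag{1}$$

Let $d_0=d_e=2$, and let $d_i=1$ otherwise. Put $Q_{ii}=0$, $Q_{ij}(u,v)=u^{d_j}+v^{d_i}$ if $|i-j|=1$, and $Q_{ij}=1$ if $|i-j|>1$.

The quiver Hecke algebra $R_n$ is generated by orthogonal idempotents $1_{\mathbf i}$ ($\mathbf i\in\{0,\dots,e\}^n$) with sum $1$, *dots* $y_1,\dots,y_n$, and elements $\psi_1,\dots,\psi_{n-1}$. The dots commute with each other and with the idempotents. We have $\psi_r1_{\mathbf i}=1_{s_r\mathbf i}\psi_r$, $\psi_r\psi_k=\psi_k\psi_r$ for $|r-k|>1$, and

$$(\psi_ry_k-y_{s_r(k)}\psi_r)1_{\mathbf i}=\delta_{i_r,i_{r+1}}(\delta_{k,r+1}-\delta_{k,r})1_{\mathbf i},\qquad \psi_r^21_{\mathbf i}=Q_{i_ri_{r+1}}(y_r,y_{r+1})1_{\mathbf i},$$

$$(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_{\mathbf i}=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}1_{\mathbf i}.$$

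We use left modules and ignore the grading. A vector fixed by $1_{\mathbf i}$ has *weight* $\mathbf i$.

Number the nodes of a partition $\mu\vdash n$ by $1,\dots,n$ along successive rows. The node $(x,\ell)$ has content $\kappa+\ell-x$. The residues of the contents, in this order, form the sequence $\mathbf i^\mu$.

If $(x+1,\ell)\in\mu$, the *belt* of $(x,\ell)$ consists of the nodes $(x,\ell),\dots,(x,\mu_x),(x+1,1),\dots,(x+1,\ell)$. Divide its upper row into $f$ bricks followed by a remainder $C$. Divide its lower row into a remainder $D$ followed by $m$ bricks. Here a brick has $N$ nodes and $|C|,|D|<N$.

Let $\theta$ be the reduced product of $\psi$'s that puts the belt in the order $D$, upper bricks, lower bricks, $C$. Let $\sigma_s$ be the reduced product that then exchanges bricks $s$ and $s+1$. The *Garnir element* is $g=\sum_u\tau_u\theta$. The sum is over the shuffles $u$ of the upper bricks with the lower bricks, and $\tau_u$ is the product of the elements $1+\sigma_s$ along a reduced word for $u$. Two properties are immediate.

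- **(G1)** The element $g$ is the reduced product that exchanges the two rows of the belt, plus shorter products of $\psi$'s on the belt.
- **(G2)** If every $\sigma_s$ kills $\theta v$, then $gv=\binom{f+m}{m}\theta v$.

The *Specht module* $S^\mu$ is generated by a vector $z^\mu$ of weight $\mathbf i^\mu$. Its defining relations say that $z^\mu$ is killed by all dots, by $\psi_r$ when $r$ and $r+1$ lie in the same row, and by all Garnir elements. This is the presentation used in [FH], following [KMR, APS].

### Results

Let $\lambda=(a+1,1^b)$ and $\mu$ be partitions of $n$. Encode a standard $\lambda$-tableau by the word $w$ with $w_k=L$ if $k$ lies in the first column, and $w_k=A$ otherwise. Write $v_w$ for the corresponding standard basis vector of $S^\lambda$ (see Lemma 7). A word of length $n$ also labels the nodes of $\mu$, in their numerical order.

A homomorphism $\varphi:S^\mu\to S^\lambda$ is *ordinary* if no word in the support of $\varphi(z^\mu)$ labels the node $(1,2)$ of $\mu$ by $L$. In the language of [FH], $(1,2)$ is not a leg node.

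Suppose that $\mu$ has at least $b+1$ rows. Let $w^\mu$ be the word that labels $(1,1),\dots,(b+1,1)$ by $L$ and all other nodes by $A$. Let $\mu_x^A$ be the number of $A$-nodes in row $x$. We call $\mu$ *matched* if it has at least $b+1$ rows and $v_{w^\mu}$ has weight $\mathbf i^\mu$.

**Theorem 1.** *For every hook $\lambda$, the space of ordinary homomorphisms $S^\mu\to S^\lambda$ has dimension at most one. It is nonzero if and only if $\mu$ is matched and*

$$\binom{\lceil\mu_x/N\rceil}{m}=0\ \text{ in }\Bbbk\qquad\text{whenever }x,m\ge1\text{ and }mN\le\mu^A_{x+1}.\tag{2}$$

*If moreover $b<N$ or $a<N$, it is spanned by $z^\mu\mapsto v_{w^\mu}$. If $e\nmid\kappa$, every homomorphism is ordinary.*

Call $\mu$ *reducible* if it has at least two rows and either $b>0$ and $\mu_1\equiv0$, or $b=0$ and $\mu_1\equiv-1$. In that case let $\mu^-=(\mu_2,\mu_3,\dots)$, and let $\lambda^-$ be the hook of size $n-\mu_1$ with leg length $\max(b-1,0)$. Both are given the charge $\kappa-1$.

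**Proposition 2.** *Let $\mu$ have at least $b+1$ rows. If $\mu$ is reducible, it is matched if and only if $\mu^-$ is matched with respect to $\lambda^-$. Otherwise, $\mu$ is matched if and only if $\mu=(\mu_1,2^p,1^{b+q-p})$ with $0\le p\le b$ and $q\ge0$, and both of the following hold:*

1. *$p=0$ or $\mu_1\equiv-2\kappa$;*
2. *$q=0$, or $\mu_1+p\equiv b+1-2\kappa$, or ($q=1$ and $n\equiv0$).*

**Theorem 3.** *Let $b<N$ and $e\mid\kappa$. A non-ordinary homomorphism $S^\mu\to S^\lambda$ exists exactly in the following cases:*

1. *$\mu=(b+1,1^a)$ and $b>a$;*
2. *$\mu=(N)$ and $\lambda=(2,1^{N-2})$;*
3. *$\mu=(N-1,1)$ and $\lambda=(1^N)$.*

*In each case $\operatorname{Hom}(S^\mu,S^\lambda)$ is spanned by one map, which sends $z^\mu$ to a standard basis vector.*

### Previous work and what is new

In type A, James [J] determined the homomorphisms into the trivial module, and Loubert [Lo] those into all hooks in quantum characteristic at least $3$. Hudak [H] obtained partial results in quantum characteristic $2$.

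In type C, the only previous proof known to me is that of Forsberg Conde and Hudak. Their main theorem [FH, §4.1] is Theorem 1 with Proposition 2, for $b<N$. They complete the short leg case with Theorem 3 in §4.2, and treat ordinary homomorphisms for $a<N$ in §5.1. Their method has three stages. They classify the tableaux with a given residue sequence, compute the action of all generators by diagram calculus, and check the relations in every row of $\mu$.

The proof below removes the first two stages. It reduces the third to the first row of $\mu$ and to one lemma on two-column shapes. It needs no diagrams and no degree formulas. Theorem 1 is new when $a,b\ge N$. We do not reprove the general formulas of [FH, §3], and we say nothing about non-ordinary homomorphisms when $b\ge N$.

We quote only two general facts: the basis theorem for $R_n$, and the relation between induction and coinduction. In particular, we do not assume a basis theorem for Specht modules.

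Three points are needed to compare the statements with those of [FH].

- Put $\bar\mu_x=\lceil(\mu^A_x+1)/N\rceil$. For matched $\mu$, condition (2) is their condition $\operatorname{Gc}(\bar\mu)=0$. Indeed, $m<\bar\mu_{x+1}$ means $mN\le\mu^A_{x+1}$. When such an $m\ge1$ exists, Proposition 2 gives $\bar\mu_x=\lceil\mu_x/N\rceil$.
- For $b<N$, Proposition 2 is their list of shapes with one sign corrected. Their case (2.e) should read $b+p\equiv2\kappa-1$, not $b-p\equiv2\kappa-1$. For example, $e=2$, $\kappa=1$, $\lambda=(4,1^2)$, $\mu=(2^2,1^2)$ satisfies the printed condition, but $\lambda$ and $\mu$ have different numbers of nodes of residue $0$.
- Long legs allow the further shapes with $p,q\ge1$ and $p\equiv b+1$. These should be added to the list in [FH, §5.1]. An example is $e=3$, $\kappa=2$, $\lambda=(4,1^6)$, $\mu=(2^2,1^6)$.

The labelling of nodes by arm and leg, and the appearance of the binomial coefficients through (G2), follow [Lo, FH]. For row and column removal in type A, see [FS].

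## 2. Products of two segments

A *segment* is a sequence

$$\operatorname{Row}(c,m)=(\bar c,\overline{c+1},\dots,\overline{c+m-1}).$$

We write $\operatorname{Col}(c,m)=(\bar c,\overline{c-1},\dots)=\operatorname{Row}(-c,m)$. Each segment is the weight of a one-dimensional module on which all dots and all $\psi$'s vanish. We use the same name for this module.

Let $X$ and $Y$ be segments of lengths $a$ and $b$. The induced module $X\circ Y$ is generated by a vector $z$ of weight $XY$, subject to being killed by all dots and by $\psi_r$ for $r\ne a$.

By the basis theorem [KL], $R_{a+b}$ is free as a right $R_a\otimes R_b$-module on the reduced products for shuffles. So $X\circ Y$ has a basis $v_w$ indexed by the words with $a$ letters $A$ and $b$ letters $L$, where

$$v_{A^aL^b}=z,\qquad \psi_rv_w=v_{s_rw}\quad\text{if }w_rw_{r+1}=AL.$$

The weight of $v_w$ is obtained by writing $X$ along the $A$'s and $Y$ along the $L$'s.

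The *height* $h_k(w)$ is the number of $L$'s among the first $k$ letters of $w$. Write $u\le w$ if $h_k(u)\le h_k(w)$ for all $k$. Let $F_{<w}$ be the span of the $v_u$ with $u<w$.

Suppose that the positions are cut into consecutive intervals. A *layer* is a set of words with prescribed heights at the cuts. Layers are ordered by comparing these heights. On each interval $J$, all words of a layer use the same subsegments $X_J$ and $Y_J$. Part (b) of the next lemma is a special case of the Mackey filtration of [KL].

**Lemma 4.**

**(a)** *We have $y_rv_w\in F_{<w}$. If $w_rw_{r+1}\ne AL$, then $\psi_rv_w\in F_{<w}$. If $w_rw_{r+1}=AL$, then $\psi_rF_{<w}\subseteq F_{<s_rw}$.*

**(b)** *The parabolic subalgebra $\bigotimes_JR_{|J|}$ does not increase heights at the cuts. Modulo lower layers, each layer is the module $\boxtimes_J(X_J\circ Y_J)$, with matching word bases.*

**(c)** *Let $w$ be maximal in the support of $v$, and suppose that $w$ reads $A\cdots AL\cdots L$ on an interval $J$. Any element of the subalgebra $R_{|J|}$ on these strands that kills $v$ also kills the generator of $X_J\circ Y_J$.*

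*Proof.* (a) The third assertion follows from the second for the words $u<w$, because $s_ru<s_rw$ when $u_ru_{r+1}=AL$.

We prove the first two by induction on $w$. They hold for $A^aL^b$. Otherwise choose $k$ with $w_kw_{k+1}=LA$, so that $v_w=\psi_kv_{w'}$ with $w'<w$. Then
$$y_rv_w\in\psi_ky_{s_k(r)}v_{w'}+\Bbbk v_{w'}\subseteq F_{<w}.$$
Now let $w_rw_{r+1}\neq AL$. If $r=k$, use the quadratic relation. If $|r-k|>1$, commute $\psi_r$ past $\psi_k$. If $|r-k|=1$, the three letters concerned are $LAA$ or $LLA$. Hence $v_w=\psi_k\psi_rv_{w''}$ with $w''<w'$ and $w''_k=w''_{k+1}$. The braid relation gives
$$\psi_rv_w=\psi_k\psi_r\psi_kv_{w''}+(\text{polynomial in dots})\,v_{w''}\in F_{<w}.$$

(b) The first assertion follows from (a), since $s_r$ changes only $h_r$. The least word $w$ of a layer reads $A\cdots AL\cdots L$ on each interval, and every $u<w$ lies in a lower layer. By (a), $v_w$ satisfies the defining relations of the tensor product modulo lower layers. The resulting homomorphism sends basis to basis.

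(c) Cut everywhere except inside $J$. A word whose heights at the cuts are at least those of $w$ is itself $\ge w$. So no word of $v$ other than $w$ contributes to the layer of $w$. Now apply (b). ∎

By [LV, Theorem 2.2], $X\circ Y$ is coinduced from $Y\boxtimes X$. That is, for finite-dimensional $M$,
$$\operatorname{Hom}(M,X\circ Y)\cong\operatorname{Hom}(\operatorname{Res}M,Y\boxtimes X).$$
Both dimensions are unchanged by field extension, so this holds over any field. It gives:

$$\text{If $YX$ is a segment, it embeds in $X\circ Y$ with image spanned by some }v\in v_{L^bA^a}+F_{<L^bA^a}.\tag{3}$$

The leading word is as stated because, by Lemma 4(c), a maximal word of $v$ contains no $AL$.

The next lemma moves one strand through a segment. It plays the role of a diagram identity in [FH, §4.1].

**Lemma 5.** *Let $j$ be a residue. In $\operatorname{Row}(c+1,a)\circ(j)$, let $u_k$ be the basis vector with $L$ in position $k$, and put $u_{a+2}=0$. For $k\in\mathbb Z$, let $\epsilon_k=1$ if $\overline{c+k}=j$, and let $\epsilon_k=0$ otherwise. Then $y_ku_k=-\epsilon_ku_{k+1}$. If $1\le r<s\le a+1$ and $\epsilon_r=1$, then*
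$$\psi_{s-1}\cdots\psi_r\,u_{r+1}=\pm u_{s+\epsilon_s-\epsilon_{s-1}}.$$

*Proof.* The vector $u_k=\psi_k\cdots\psi_az$ is killed by all dots and $\psi$'s on the first $k-1$ strands. The first formula therefore follows by descending induction from $y_ku_k=\psi_ky_{k+1}u_{k+1}-\epsilon_ku_{k+1}$.

For the second, it suffices to show for $r\le k<s$ that
$$\psi_k\,u_{k+\epsilon_k-\epsilon_{k-1}}=\pm u_{k+1+\epsilon_{k+1}-\epsilon_k}.$$
If $\epsilon_k=1$, this says $\psi_ku_{k+1}=u_k$. Let $\epsilon_k=0$, and note that $Q_{\overline{c+k},\,j}(0,y)=y^{\epsilon_{k-1}+\epsilon_{k+1}}$. The left side is $\psi_k^2u_{k+1}$ if $\epsilon_{k-1}=0$, and it is $\psi_k\psi_{k-1}\psi_ku_{k+1}$ if $\epsilon_{k-1}=1$. By the quadratic or the braid relation respectively, it equals $y_{k+1}^{\epsilon_{k+1}}u_{k+1}=\pm u_{k+1+\epsilon_{k+1}}$. ∎

**Lemma 6.** *Let $0\le p\le h$ and $w=(LA)^pL^{h-p}$. The vector $v_w\in\operatorname{Col}(c+1,p)\circ\operatorname{Col}(c,h)$ satisfies the relations of the Specht module of shape $(2^p,1^{h-p})$ and charge $c$.*

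*Proof.* The weight is correct. Each remaining relation is given by an element $\rho$ on an interval $J$ of at most three strands. Cut everywhere except inside $J$, and let $u$ occur in $\rho v_w$. Then $u$ has the same residues as $w$ outside $J$, and no greater heights at the cuts.

At a first difference to the left of $J$, the word $u$ would have its $x$-th $A$ where $w$ has its $x$-th $L$, for some $x$. At a last difference to the right of $J$, it would have its $x$-th $L$ where $w$ has its $x$-th $A$. These two letters have different residues. So $u$ agrees with $w$ outside $J$, and by Lemma 4(b) we may compute in $X_J\circ Y_J$.

Let $z$ generate that module. Its weight is a segment. The relations to check are as follows.

| Relation | Letters on $J$ | Vector that must vanish |
|---|---|---|
| dot | $A$ or $L$ | $y_1z$ |
| row | $LA$ | $\psi_1^2z$ |
| Garnir at $(x,1)$, $x>p$ | $LL$ | $\psi_1z$ |
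| Garnir at $(x,1)$, $x\le p$ | $LAL$ | $\psi_1\psi_2\psi_1z$ |
| Garnir at $(x,2)$ | $ALA$ | $\psi_2\psi_1\psi_2z$ |

In the last two cases $\psi_2z=0$ and $\psi_1z=0$ respectively. On the weight of a segment, the polynomials in the quadratic and braid relations have no constant term. Hence all five vectors vanish. ∎

## 3. Hook modules and row removal

**Lemma 7.** *Let $H\subseteq\operatorname{Row}(\kappa+1,a)\circ\operatorname{Col}(\kappa,b+1)$ be the span of the words beginning with $L$. Then $\psi_1H=0$, and $H$ is a submodule isomorphic to $S^\lambda$. Its word basis is the standard basis.*

*Proof.* The space $H$ is the sum of the weight spaces with first residue $\bar\kappa$. So it is stable under all generators other than $\psi_1$. We show that $\psi_1v_w=0$ whenever $w$ begins with $L$.

Let $w=LA\cdots$ and $w'=s_1w$. By Lemma 4(b), $y_1v_{w'}=0$, the vector $y_2v_{w'}$ involves only words beginning with $AA$, and $y_2^2v_{w'}=0$. We have
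$$\psi_1v_w=\psi_1^2v_{w'}=y_2^dv_{w'},\qquad d=d_{\overline{\kappa+1}}.$$
This vanishes if $d=2$. If $d=1$, then $\overline{\kappa+2}\ne\bar\kappa$. So no word beginning with $AA$ has the weight of $w'$, and it vanishes again.

Let $w=LL\cdots$. The weight of $\psi_1v_w$ begins with $\overline{\kappa-1}$. So this vector is zero unless $a>0$ and $\overline{\kappa-1}=\overline{\kappa+1}$, which means $\bar\kappa\in\{0,e\}$. By symmetry take $\bar\kappa=0$. Since $\psi_1$ commutes with $\psi_3,\psi_4,\dots$, we may assume $w=LLA\cdots$. Then $v_w=\psi_2\psi_1v_{w'}$, where $w'=ALL\cdots$ has weight $(1,0,1,\dots)$. Thus
$$\psi_1v_w=\psi_2\psi_1\psi_2v_{w'}-(y_1+y_3)v_{w'}.$$
No word has weight $(1,1,\dots)$, so $\psi_2v_{w'}=0$. Every word of weight $(1,0,1,\dots)$ begins with $ALL$, so $y_1$ and $y_3$ kill $v_{w'}$ by Lemma 4(b). Hence $\psi_1H=0$.

By Lemma 4(a), the vector $v_{LA^aL^b}$ is killed by all dots and by $\psi_r$ for $r\ne a+1$. If $b>0$, it is also killed by $\psi_1\cdots\psi_{a+1}$. These are all the relations of $S^\lambda$, so $S^\lambda$ maps onto $H$.

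The same relations present $S^\lambda$ as a quotient of $\operatorname{Row}(\kappa,a+1)\circ\operatorname{Col}(\kappa-1,b)$ in which all words beginning with $L$ vanish. Hence $\dim S^\lambda\le\binom{a+b}b=\dim H$. ∎

We identify $S^\lambda$ with $H$. For $1\le k\le a+1$, let $V_k$ be the span of the words beginning with $LA^{k-1}$. Apply Lemma 4(b) with cuts at $1$ and $k$. It shows that all dots and $\psi$'s on the first $k$ strands kill $V_k$. On the other strands, deleting the prefix gives

$$V_k\cong\operatorname{Row}(\kappa+k,a+1-k)\circ\operatorname{Col}(\kappa-1,b).\tag{4}$$

If $k\equiv0$ and $b>0$, Lemma 7 applies to the right side with charge $\kappa-1$. This proves:

**Corollary 8 (row removal).** *If $b>0$, $1\le k\le a+1$ and $k\equiv0$, the words beginning with $LA^{k-1}L$ span a hook Specht module of charge $\kappa-1$ on the strands $k+1,\dots,n$. Its standard basis is obtained by deleting the first $k$ letters.*

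## 4. Ordinary homomorphisms

### Proof of Proposition 2

The first row and the $L$-nodes always have the required residues. If $\mu$ is reducible, the rest of $\lambda$ has the contents of $\lambda^-$ modulo $N$. This proves the first assertion.

Let $\mu$ be matched and not reducible. If row $2$ had two $A$-nodes, (1) would make $\mu$ reducible. So $\mu_2\le2$, and $\mu_2\le1$ if $b=0$. If $b>0$ and $\mu_{b+2}=2$, then $(b+1,2)$ and $(b+2,1)$ are consecutive $A$-nodes with contents of equal parity, which is impossible. So $\mu$ has the stated form.

A partition of that form is matched exactly when

$$\operatorname{Row}(\kappa+\mu_1,p+q)=\operatorname{Col}(\kappa,p)\operatorname{Col}(\kappa-b-1,q).\tag{5}$$

By (1), $\operatorname{Row}(c,m)=\operatorname{Col}(d,m)$ if and only if $m=0$, or $c\equiv-d$, or ($m=1$ and $c\equiv d$). For the first factor in (5), the last alternative would make $\mu$ reducible. For the second factor, it says that $q=1$ and $n\equiv0$. ∎

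### Proof of Theorem 1

**Step 1: the leading word.** Let $\varphi\ne0$ be any homomorphism, and let $w$ be maximal in the support of $\varphi(z^\mu)$. We claim that the $L$-nodes of $w$ form a Young diagram $\nu\subseteq\mu$.

By Lemma 4(c) and the row relations, no $A$-node lies directly to the left of an $L$-node. Suppose that an $A$-node lies directly above an $L$-node. Then its belt reads $A^rL^s$, where $r$ and $s$ are the lengths of the two rows of the belt. By (G1), $v_{L^sA^r}$ has coefficient $1$ in $gv_{A^rL^s}$, because each $\psi$ raises the sum of the heights by at most one. This contradicts Lemma 4(c), and the claim follows.

If $(1,2)\notin\nu$, then $w=w^\mu$. If $(1,2)\in\nu$, then $\overline{\kappa+1}=\overline{\kappa-1}$, so $e\mid\kappa$. Thus $\varphi$ is ordinary if and only if $w^\mu$ is its only maximal word, and this always holds when $e\nmid\kappa$. In particular, an ordinary homomorphism is determined by the coefficient of $v_{w^\mu}$. It can be nonzero only if $\mu$ is matched.

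From now on let $\mu$ be matched. A *candidate* is a vector of weight $\mathbf i^\mu$ in $S^\lambda\cap(v_{w^\mu}+F_{<w^\mu})$. We show, by induction on the number of rows, that some candidate satisfies the relations of $S^\mu$ if and only if (2) holds.

**Step 2: $\mu$ is not reducible.** Here (2) is vacuous, and we must construct a homomorphism. Put
$$K=\operatorname{Col}(\kappa,p),\qquad Y=\operatorname{Col}(\kappa-1,b),\qquad Z=\operatorname{Col}(\kappa-b-1,q).$$
Below row $1$, the two columns of $\mu$ have residues $YZ$ and $K$. By (4) and (5), $V_{\mu_1}\cong(KZ)\circ Y$. In this module the words beginning with $A^p$ span $K\boxtimes(Z\circ Y)$. So (3) gives a homomorphism
$$K\circ(YZ)\longrightarrow V_{\mu_1},\qquad z\longmapsto v_{A^pL^bA^q}+\text{lower words}.$$
Let $v$ be the image of the vector in Lemma 6. By Lemma 4(a), it equals $v_{(LA)^pL^{b-p}A^q}$ plus lower words. So $v$ is a candidate. It satisfies all relations except possibly the Garnir relations at $(1,1)$ and $(1,2)$.

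At $(1,1)$ we have $\theta=\psi_1\cdots\psi_{\mu_1}$, which kills $S^\lambda$.

At $(1,2)$, the weight of $\theta v$ begins with $(\bar\kappa,\overline{\kappa-1},\bar\kappa)$. By parity and (1), every word of this weight begins with $LLL$. But the words of $v$ have height at most $2$ at position $\mu_1+2$. By Lemma 4(b), so do the words of $\theta v$. Hence $\theta v=0$.

**Step 3: $\mu$ is reducible.** First let $b=0$. Then $S^\lambda$ is one-dimensional, and on the strands after $\mu_1$ it is $S^{\lambda^-}$. The only new relations to check are the Garnir relations at $(1,\ell)$. Here $|D|\equiv\ell$ and $|C|\equiv-\ell$. If $\ell\not\equiv0$, then $\theta$ is a nonempty product of $\psi$'s and acts as zero. If $\ell=mN$, then $\theta=1$, and $g$ acts as $\binom{\lceil\mu_1/N\rceil}{m}$. So the new relations give exactly the part of (2) with $x=1$.

Now let $b>0$, and put $t=\mu_1+\mu_2$. Note that $t\le a+2$. Every word of a candidate $v$ begins with $LA^{\mu_1-1}LA^{\mu_2-1}$. Indeed, the heights force the first $\mu_1$ letters. An $A$ in the next position would have residue $\bar\kappa\ne\overline{\kappa-1}$. The heights then force the rest of row $2$.

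By Corollary 8, deleting the first $\mu_1$ letters is a bijection $v\mapsto v^-$ onto the candidates for $(\mu^-,\lambda^-)$. Moreover, $v$ satisfies the relations of $S^\mu$ if and only if $v^-$ satisfies those of $S^{\mu^-}$ and $v$ satisfies the Garnir relations at the nodes $(1,\ell)$.

For $2\le k\le a+2$, put
$$u_k=v_{LA^{k-2}LA^{a+2-k}L^{b-1}},$$
and put $u_{a+3}=0$. On the strands $2,\dots,a+2$, these vectors span $\operatorname{Row}(\kappa+1,a)\circ(\overline{\kappa-1})$. We may write $v=\eta u_{\mu_1+1}$, where $\eta$ is a combination of reduced shuffles of the strands after $t$. The element $\eta$ commutes with the Garnir elements of row $1$. Also $\eta u_k\ne0$ for $k\le t$, since it is obtained from $v$ by moving the second $L$ of each word to position $k$.

For $\ell=1$, the element $\theta$ again kills $S^\lambda$. There are three other cases.

- *$\ell\not\equiv0,1$.* The vector $\theta u_{\mu_1+1}$ has residue $\overline{\kappa+r-\ell-1}$ at each position $r$ of the belt. In $u_k$, an $A$ at position $r$ has content $\kappa+r-1$ if $r<k$, and $\kappa+r-2$ if $r>k$. The belt has $\mu_1+1\ge5$ positions, so $u_k$ has two adjacent $A$'s in it. By (1), no $u_k$ has the required weight. Hence $\theta u_{\mu_1+1}=0$ and $gv=0$.
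- *$\ell=mN+1$ with $m\ge1$.* Here $\theta=\psi_\ell\cdots\psi_{\mu_1}$. So $\theta u_{\mu_1+1}=u_k$ with $k=\ell$.
- *$\ell=mN$.* Here $\theta=\psi_{\mu_1+\ell-1}\cdots\psi_{\mu_1}$. Lemma 5 gives $\theta u_{\mu_1+1}=\pm u_k$ with $k=\mu_1+\ell+1$.

In the last two cases $k\equiv1$. If $u_k\neq0$, it lies in $V_{k-1}$ and is the generator of a hook module as in Corollary 8. It is therefore killed by all $\psi_r$ with $r\le a+1$ and $r\ne k-1$. The bricks all lie on one side of position $k$ and do not contain it, so every $\sigma_s$ kills $u_k$. By (G2),
$$gv=\pm\binom{\mu_1/N}{m}\eta u_k.$$

If $mN<\mu_2$, then $k\le t$ and $\eta u_k\ne0$.

The only other possibility is $\ell=mN=\mu_2$, so that $k=t+1$. We claim that $\eta u_{t+1}=0$. If not, Corollary 8 shows that it has residue $\overline{\kappa-1}$ at position $t+1$. But it equals $\pm\theta v$, whose residue there is that of the node $(3,1)$, namely $\overline{\kappa-2}$.

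So the Garnir relations of row $1$ hold exactly when (2) holds for $x=1$. This completes the induction.

**Step 4: a single basis vector.** Suppose that a word $u<w^\mu$ of $S^\lambda$ has weight $\mathbf i^\mu$. We show that $a,b\ge N$.

At the first difference, $w^\mu$ has an $L$ at some node $(x,1)$ with $2\le x\le b+1$, and $u$ has an $A$. This $A$ has the residue of the next $A$-node of $\mu$. That node cannot be $(x,2)$, so $\mu_x=1$.

Put $d=\kappa+1-x$ and $r=b+2-x$, and let $q$ be the number of remaining $A$'s. The rest of $u$ writes $\operatorname{Col}(d,r+q)$ as a shuffle, with $\operatorname{Col}(d-r,q)$ along the $A$'s and $\operatorname{Col}(d,r)$ along the $L$'s. It starts with $A^mL$ for some $m\ge1$.

Parity gives $m\ge2$. Then (1) gives $r\equiv0$, so $b\ge r\ge N$. The letter after $A^mL$ has residue $\overline{d-m-1}$, whereas an $A$ there would have residue $\overline{d-m}$. So it is an $L$, and (1) gives $m\equiv0$. Hence $a\ge m\ge N$. ∎

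## 5. The remaining homomorphisms

**Lemma 9.** *If $P$ is a segment of length $b<N$, then $\operatorname{End}(P\circ P)=\Bbbk$.*

*Proof.* We use induction on $b$. The case $b=0$ is trivial. Write $P=\operatorname{Row}(c+1,b)$. By (1), either $\overline{c+b+1}\ne\overline{c+1}$ or $\overline{c+b}\ne\bar c$. Reversing the strands, with $\psi_r\mapsto-\psi_{2b-r}$, is an automorphism of $R_{2b}$ that exchanges these alternatives. So assume the first.

Put $j=\overline{c+1}$, and let $P'$ be $P$ without its first letter. Let $W$ be the sum of the weight spaces of $P\circ P$ whose weights begin with $(j,j)$. It is spanned by the words beginning with $AL$ or $LA$. By Lemma 4(b),
$$W\cong\big((j)\circ(j)\big)\boxtimes(P'\circ P').$$
The two-dimensional first factor is absolutely simple, since $y_1\psi_1z=-z$ and $y_1z=0$. By induction, every endomorphism of $P\circ P$ is a scalar on $W$.

It remains to see that $W$ generates $P\circ P$. The words ending in $L^{b-1}$ span $P\circ(j)$ on the first $b+1$ strands. In the notation of Lemma 5, we have $u_2\in W$, $\epsilon_1=1$ and $\epsilon_{b+1}=0$. So $\psi_b\cdots\psi_1u_2=\pm u_{b+1-\epsilon_b}$. If $\epsilon_b=1$, apply $y_b$ as well. In both cases we reach the generator $u_{b+1}$, up to sign. ∎

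### Proof of Theorem 3

**The shapes.** Let $\varphi$ be non-ordinary. By Step 1 above, it has a maximal word $w$ whose $L$-nodes form a diagram $\nu$ with $\nu_1\ge2$ and $|\nu|=b+1\le N$. Since $e\mid\kappa$, the $m$-th $A$-node $(x,\ell)$ satisfies $\ell-x\equiv\pm m$. The same holds for the $m$-th $L$-node after $(1,1)$. This has three consequences.

- If $(2,1)\in\nu$, then $\nu_1\equiv\pm1$, so $\nu=(N-1,1)$.
- If row $1$ has an $A$-node, then $\nu_1=N-1$, and row $1$ has only one $A$-node.
- The node $(2,2)$ is not in $\mu$, since it would be one of the first three $A$-nodes.

By parity, $(2,1)$ cannot be the second $A$-node, and $(3,1)$ cannot be the first. Only the following possibilities remain. From now on we omit the initial $L$ of each word.

| $\nu$ | $A$-node in row $1$ | $\mu$ | $w$ |
|---|---|---|---|
| $(b+1)$ | no | $(b+1,1^a)$ | $L^bA^a$ |
| $(N-1,1)$ | yes | $(b+1,1^a)$ | $L^{b-1}ALA^{a-1}$ |
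| $(N-1)$ | yes | $(N)$ | $L^{N-2}A$ |
| $(N-1,1)$ | no | $(N-1,1)$ | $L^{N-1}$ |

Put $P_m=\operatorname{Row}(\kappa+1,m)=\operatorname{Col}(\kappa-1,m)$. The elements $y_1$ and $\psi_1$ kill every hook module, so we may delete the first strand and renumber. By (4), $S^\lambda$ becomes $P_a\circ P_b$, and similarly for $S^\mu$.

**Cases 2 and 3.** The segment $P_{N-1}$ is the concatenation $P_{N-2}P_1$. Hence there is an embedding $P_{N-1}\to P_1\circ P_{N-2}$, by (3), and a surjection $P_{N-2}\circ P_1\to P_{N-1}$. In each target, the word in the table is the only one of the required weight.

It remains to treat $\mu=(b+1,1^a)$, that is, maps $P_b\circ P_a\to P_a\circ P_b$.

**No non-ordinary map for $a\ge b$.** Cut at $2b$, and project the image of the generator onto the top layer. By Lemma 4(b), this gives a vector of $P_b\circ P_b$ that satisfies the relations of the generator. By Lemma 9, it is a multiple of $v_{A^bL^b}$. But $w$ lies in the top layer and begins with $L$, a contradiction.

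**Uniqueness for $a<b$.** Consider a word of weight $P_bP_a$. Its first $A$ and its first $L$ both have residue $\overline{\kappa+1}$. Among the first $b$ positions, this residue occurs only at position $1$, and at position $b$ if $b=N-1$. So the word begins with $L^b$, or else $b=N-1$ and it begins with $L^{b-1}A$ or $A^{b-1}L$.

In the last two cases the next residue is again $\overline{\kappa+1}$. This forces $L^{b-1}AL$ or $A^{b-1}LA$, and the latter has too many $A$'s.

So the weight space has the basis vector $v_{L^bA^a}$, together with $v'=v_{L^{b-1}ALA^{a-1}}$ when $b=N-1$ and $a\ge1$. In that case the dots kill $v'$, and $y_bv_{L^bA^a}=y_b\psi_bv'=-v'$. In either case, the vectors of this weight killed by all dots are the multiples of one basis vector, whose word begins with $L$.

**Existence for $a<b$.** We need a nonzero map $P_b\circ P_a\to P_a\circ P_b$. We use the idea of the renormalised R-matrix [KKK, KP].

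Let $\xi$ be an indeterminate. Define an $N$-periodic function $\gamma$ by
$$\gamma(0)=\gamma(e)=-\xi^2,\qquad \gamma(c)=-\gamma(-c)=(-1)^c\xi\quad(0<c<e).$$
Then $Q_{\bar c,\overline{c+1}}(\gamma(c),\gamma(c+1))=0$ for all $c$, and $\gamma(c-1)+\gamma(c+1)=0$ when $e\mid c$. So $P_b$ deforms to a module $P_b^\xi$ over $\Bbbk[\xi]$ on which $y_r$ acts as $\gamma(\kappa+r)$ and the $\psi$'s vanish.

The module $P_a\circ P_b^\xi$ is free on the words. The proof of Lemma 4(a) shows that the dots act triangularly on it. The diagonal entry of $y_r$ is $0$ when the $r$-th letter is $A$, and is a value of $\gamma$ when that letter is $L$. Hence $y_1\cdots y_b$ has exactly one nonzero diagonal entry, at $L^bA^a$.

This element commutes with $R_b\otimes R_a$. So its eigenline over $\Bbbk(\xi)$ for the nonzero eigenvalue is an $R_b\otimes R_a$-submodule of weight $P_bP_a$. The $\psi_r$ with $r\ne b$ change this weight, so they kill the line. The dots act on it by values of $\gamma$.

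Choose a vector on the line with coprime polynomial coordinates, and set $\xi=0$. The result is a nonzero vector of $P_a\circ P_b$ that satisfies the defining relations of $P_b\circ P_a$. ∎
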